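\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{construction}[lemma]{Construction}

\newcommand{\exlin}{\mathrm{ex}_{\mathrm{lin}}}
\newcommand{\G}{\mathbb{G}_{3 \times 3}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}

\title{Denser Grid-Free Linear $3$-Graphs From Cyclic Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct linear $3$-uniform hypergraphs on $n$ vertices that have $(\frac{3}{32}-o(1))n^2$ edges and no $3 \times 3$ grid. The best previous constant was $\frac{1}{12}$, due to Solymosi, and F\"uredi and Ruszink\'o conjectured that the correct one is $\frac16$. For $3$-partite hypergraphs, the same construction raises the constant $\frac{1}{16}$ of Gishboliner and Shapira to $\frac{2}{25}$.
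\end{abstract}

\section{Introduction}

A $3$-uniform hypergraph, or {\em $3$-graph}, is {\em linear} if no two of its edges share more than one vertex. Given a $3$-graph $F$, let $\exlin(n,F)$ be the largest number of edges in a linear $n$-vertex $3$-graph with no copy of $F$. Counting pairs of vertices shows that $\exlin(n,F) \leq n^2/6$. We consider the case where $F$ is the {\em grid} $\G$, whose six edges are the rows and columns of a $3 \times 3$ array of distinct vertices. Interest in the grid comes partly from the $(9,6)$-problem of Brown, Erd\H{o}s and S\'os \cite{BES}: it is the only linear $3$-graph with six edges on at most nine vertices that contains no loose triangle (see \cite{GS}).

F\"uredi and Ruszink\'o \cite{FR} conjectured that forbidding the grid costs almost nothing, that is, that $\exlin(n,\G) = (\frac16 - o(1))n^2$. They proved a lower bound of order $n^{9/5}$, on which Shangguan and Tamo \cite{ST} gained a factor of $(\log n)^{1/5}$. The order of magnitude was determined by Gishboliner and Shapira \cite{GS}, who found a $3$-partite construction with $(\frac{1}{16}-o(1))n^2$ edges. Solymosi \cite{Solymosi} improved the constant to $\frac{1}{12}$ by using collinear triples on two parabolas, with Pascal's theorem excluding the grid. More recently, Pohoata \cite{Pohoata} extended the geometric approach to all uniformities, obtaining the constant $\frac{1}{18}$ for $3$-graphs, and Kong, Shangguan and Wang \cite{KSW} showed that a linear $3$-graph with $n^{2-o(1)}$ edges can avoid grids and loose triangles simultaneously. To our knowledge, $\frac{1}{12}$ has remained the best constant. Our main result improves it to $\frac{3}{32}$.

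\begin{theorem}\label{thm:main}
For every prime power $q$, there is a linear $\G$-free $3$-graph with $n = 4q$ vertices and at least $\frac{3}{32}n(n-20)$ edges. Consequently, as $n \to \infty$ through all integers,
$$
\exlin(n,\G) \geq \left(\frac{3}{32} - o(1)\right)n^2 .
$$
\end{theorem}

We also improve the theorem of Gishboliner and Shapira within the class of $3$-partite hypergraphs, where counting pairs gives the upper bound $n^2/9$.

\begin{theorem}\label{thm:partite}
For every $n$, there is a $3$-partite linear $\G$-free $3$-graph with $n$ vertices and at least $(\frac{2}{25}-o(1))n^2$ edges.
\end{theorem}

\noindent
Both theorems come from a single construction, which is given in Section \ref{sec:construction}. We do not settle the conjecture of F\"uredi and Ruszink\'o, and in Section \ref{sec:remarks} we explain why this method cannot do so.

\section{The Construction}\label{sec:construction}

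We start from the triples $(x,y,z)$ of field elements that satisfy
\begin{equation}\label{eq:base}
(y-x)(z-x) = 1 .
\end{equation}
For $y \neq z$, this equation says that the points $(x,x^2-1)$, $(y,y^2)$ and $(z,z^2)$ are collinear, so up to a choice of sign these are the triples used by Solymosi \cite{Solymosi}. They do not form a linear hypergraph, because if $(x,y,z)$ solves \eqref{eq:base} then so does $(y+z-x,y,z)$. The constructions in \cite{GS,Pohoata,Solymosi} deal with collisions of this kind by discarding triples. The new idea here is to keep both triples. We replace each of $y,z$ by $k$ copies, leave $x$ as a single vertex, and let the two triples use disjoint perfect matchings between the copies of $y$ and the copies of $z$. The matchings are cyclic shifts, as in the standard construction of a covering graph from a voltage assignment \cite{Gross}.

Call a set $A$ of non-zero field elements {\em admissible} if $ab \notin \{1,-1\}$ for all $a,b \in A$, including the case $a = b$.

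\begin{construction}\label{construction}
Let $\F$ be a finite field, let $A \subseteq \F \setminus \{0\}$ be admissible, and let $k \in \{3,4\}$. The vertex set of $H_k(A)$ is the disjoint union of $X := \F$ and $Y := \F \times \Z_k$. Its edges are the triples
$$
e(x,a,i) := \big\{\, x,\ (x+a,\,i),\ (x+a^{-1},\,i+1) \,\big\}, \qquad x \in X,\ a \in A,\ i \in \Z_k .
$$
\end{construction}

We first check that no collisions remain, and then turn to grids.

\begin{lemma}\label{lem:linear}
The $3$-graph $H_k(A)$ is linear and has exactly $k|\F||A|$ edges.
\end{lemma}

\begin{proof}
Both claims follow once we show that any two vertices of $e(x,a,i)$ determine $(x,a,i)$.

Suppose first that the two vertices are $x \in X$ and $(y,j) \in Y$. Then $y \neq x$, and $(a,i)$ equals either $(y-x,\,j)$ or $((y-x)^{-1},\,j-1)$. Since $A$ is admissible, it contains at most one of $y-x$ and $(y-x)^{-1}$, so only one of these options is possible.

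Suppose now that both vertices lie in $Y$. Their second coordinates form the set $\{i,i+1\}$, which determines $i$ because $k \geq 3$. Writing the vertices as $(y,i)$ and $(z,i+1)$, we have $a - a^{-1} = y - z$. If $b \in A$ also satisfies $b - b^{-1} = y-z$, then $(a-b)(ab+1) = 0$, and admissibility gives $b = a$. Thus $a$ is determined, and so is $x = y-a$.
\end{proof}

The next lemma is a form of Pascal's theorem, and its proof ends with the same Vandermonde product as the argument in \cite{GS}. Distinct vertices of $Y$ may have equal first coordinates, so we need a statement that covers hexagons with repeated points. It says that the only such hexagon is a closed walk of length three traversed twice. From now on, indices of the $x_j$ are read modulo $3$, and all other indices modulo $6$.

\begin{lemma}\label{lem:hexagon}
Let $x_1,x_2,x_3 \in \F$ be distinct, and suppose that $y_0,\dots,y_5 \in \F$ satisfy $(y_{j-1}-x_j)(y_j-x_j) = 1$ for every $1 \leq j \leq 6$. Then $y_{j+3} = y_j$ for every $j$.
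\end{lemma}

\begin{proof}
The hypothesis is invariant under shifting all indices by one, so it is enough to prove that $y_3 = y_0$. For $x,y \in \F$, put
$$
M_x := \begin{pmatrix} x & 1-x^2 \\ 1 & -x \end{pmatrix}, \qquad u(y) := \begin{pmatrix} y \\ 1 \end{pmatrix}.
$$
If $(x,y,z)$ satisfies \eqref{eq:base}, then $xy+1-x^2 = (y-x)z$, and hence $M_x u(y) = (y-x)u(z)$. Therefore the matrix $M := M_{x_3}M_{x_2}M_{x_1}$ sends $u(y_0)$ to a multiple of $u(y_3)$, and $u(y_3)$ to a multiple of $u(y_0)$. Assume that $y_3 \neq y_0$. Then $u(y_0),u(y_3)$ is a basis of $\F^2$ in which both diagonal entries of $M$ vanish, so $\tr M = 0$.

On the other hand, multiplying out gives
$$
M_{x_3}M_{x_2} = I + (x_3-x_2)\begin{pmatrix} -x_3 & 1+x_2x_3 \\ -1 & x_2 \end{pmatrix}.
$$
As $\tr M_{x_1} = 0$, it follows that
\begin{align*}
\tr M &= (x_3-x_2)\big(-x_1x_3 + (1+x_2x_3) - (1-x_1^2) - x_1x_2\big) \\
&= (x_3-x_2)(x_1-x_2)(x_1-x_3).
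\end{align*}
This is non-zero because the $x_j$ are distinct, a contradiction.
\end{proof}

\begin{lemma}\label{lem:grid}
For $k \in \{3,4\}$, the $3$-graph $H_k(A)$ contains no copy of $\G$.
\end{lemma}

\begin{proof}
Assume that there is a copy. Each edge of $H_k(A)$ has exactly one vertex in $X$, so the copy has exactly one vertex of $X$ in each row and in each column. After permuting the columns, we can label it as
$$
\begin{matrix}
x_1 & v_0 & v_1 \\
v_3 & x_3 & v_2 \\
v_4 & v_5 & x_2
\end{matrix}
$$
with distinct $x_1,x_2,x_3 \in X$ and distinct $v_0,\dots,v_5 \in Y$. The rows and columns of this array are precisely the triples $\{x_j,v_{j-1},v_j\}$ for $1 \leq j \leq 6$. Write $v_j = (y_j,i_j)$. By Construction \ref{construction}, we have $(y_{j-1}-x_j)(y_j-x_j) = 1$ for every $j$, so Lemma \ref{lem:hexagon} gives $y_{j+3} = y_j$ for every $j$.

We now follow the second coordinate around the hexagon $v_0,\dots,v_5$. Set $\varepsilon_j := 1$ if $y_{j-1}-x_j \in A$, and $\varepsilon_j := -1$ otherwise. Then
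\begin{equation}\label{eq:step}
i_j \equiv i_{j-1} + \varepsilon_j \pmod{k}.
\end{equation}
To see this, write $\{x_j,v_{j-1},v_j\} = e(x_j,a,i)$. If $v_{j-1} = (x_j+a,i)$, then $\varepsilon_j = 1$ and $i_j = i+1$. If instead $v_{j-1} = (x_j+a^{-1},i+1)$, then $i_j = i$, and $\varepsilon_j = -1$ because $a^{-1} \notin A$.

Since $\varepsilon_j$ depends only on $y_{j-1}$ and $x_j$, we have $\varepsilon_{j+3} = \varepsilon_j$. Let $\varepsilon := \varepsilon_1+\varepsilon_2+\varepsilon_3$, which is an odd integer. Summing \eqref{eq:step} over $1 \leq j \leq 6$ gives $2\varepsilon \equiv 0 \pmod{k}$. For $k = 4$ this is impossible. For $k = 3$ it gives $\varepsilon \equiv 0 \pmod 3$, so $i_3 = i_0$ by \eqref{eq:step}. As also $y_3 = y_0$, we get $v_3 = v_0$, although the vertices of the copy are distinct.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:partite}]
Let $q$ be a prime power and let $\F = \F_q$. We first find a large admissible set. At least $q-5$ non-zero elements $a \in \F$ satisfy $a^4 \neq 1$, and these elements are partitioned into classes of the form $\{a,-a\} \cup \{a^{-1},-a^{-1}\}$. The two halves of such a class have the same size, and they are disjoint because $a^2 \neq \pm 1$. Let $A$ consist of one half of each class, so that $|A| \geq (q-5)/2$. If $a \in A$ and $ab = \pm 1$, then $b$ lies in the other half of the class of $a$, so $b \notin A$. Hence $A$ is admissible.

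By Lemmas \ref{lem:linear} and \ref{lem:grid}, for $k \in \{3,4\}$ the $3$-graph $H_k(A)$ is linear and $\G$-free, with $(k+1)q$ vertices and at least $kq(q-5)/2$ edges. For $k = 3$, this means $n = 4q$ vertices and at least $\frac{3}{32}n(n-20)$ edges. For $k = 4$, it means $n = 5q$ vertices and at least $\frac{2}{25}n(n-25)$ edges. Moreover, $H_4(A)$ is $3$-partite, with parts $X$, $\F \times \{0,2\}$ and $\F \times \{1,3\}$.

Finally, for an arbitrary large $n$, take $q$ to be the largest prime with $(k+1)q \leq n$, and add $n-(k+1)q$ isolated vertices to $H_k(A)$. By the prime number theorem, $(k+1)q = (1-o(1))n$, and both asymptotic bounds follow.
\end{proof}

\section{Concluding Remarks And Open Problems}\label{sec:remarks}

\begin{itemize}
\item No choice of $k$ or of the matchings can take our method beyond $\frac19$. Indeed, let $X \subseteq \F_q$ and $Y = \F_q \times \Z_k$, and consider any linear $3$-graph whose edges have the form $\{x,(y,i),(z,j)\}$ with $(x,y,z)$ solving \eqref{eq:base}. The difference $y-z$ is of the form $a-a^{-1}$, and so takes at most $(q+1)/2$ values. Counting pairs inside $Y$, and pairs between $X$ and $Y$, shows that as $q \to \infty$ the number of edges is at most
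$$
\min\left\{ \Big(\frac14+o(1)\Big)|Y|^2,\ \frac12|X||Y| \right\} \leq \Big(\frac19+o(1)\Big)(|X|+|Y|)^2 .
$$
This bound is attained by taking $X = \F_q$ and $k = 2$, and giving each two colliding triples the two perfect matchings of $K_{2,2}$. However, every triangle of pairs $\{y,z\}$ treated in this way then produces a grid, since one can pick a matching on each of its sides so that the three matchings form a hexagon. This is why Theorem \ref{thm:main} uses $k = 3$.

\item A properly edge-coloured graph defines a linear $3$-graph, obtained by treating the colours as new vertices and adding to each edge its colour. As in the proof of Lemma \ref{lem:grid}, this $3$-graph is $\G$-free if and only if the graph has no $6$-cycle in which every two opposite edges have the same colour. For which $d \leq 1$ are there arbitrarily large $m$-vertex graphs with $(\frac d2-o(1))m^2$ edges that have such a colouring with $(d+o(1))m$ colours? Each such $d$ yields the constant $d/(2(1+d)^2)$. Construction \ref{construction} achieves $d = \frac13$, and any larger value would improve Theorem \ref{thm:main}. Even $d = 1$ gives only $\frac18$, so a proof of the F\"uredi--Ruszink\'o conjecture would need hypergraphs of a different shape.

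\item In the other direction, we know of no bound $\exlin(n,\G) \leq (\frac16-c)n^2$ with $c > 0$. It also appears to be open whether every large Steiner triple system contains a grid, a possibility raised in \cite{Solymosi}.
\end{itemize}

\begin{thebibliography}{9}

\bibitem{BES}
W.~G.~Brown, P.~Erd\H{o}s and V.~T.~S\'os, Some extremal problems on $r$-graphs, in: {\em New Directions in the Theory of Graphs}, Academic Press, 1973, 53--63.

\bibitem{FR}
Z.~F\"uredi and M.~Ruszink\'o, Uniform hypergraphs containing no grids, {\em Adv. Math.} 240 (2013), 302--324.

\bibitem{GS}
L.~Gishboliner and A.~Shapira, Constructing dense grid-free linear $3$-graphs, {\em Proc. Amer. Math. Soc.} 150 (2022), 69--74.

\bibitem{Gross}
J.~L.~Gross, Voltage graphs, {\em Discrete Math.} 9 (1974), 239--246.

\bibitem{KSW}
X.~Kong, C.~Shangguan and X.~Wang, A near-quadratic lower bound for the Brown--Erd\H{o}s--S\'os $(9,6)$-problem, arXiv:2611.05261, 2026.

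\bibitem{Pohoata}
C.~Pohoata, Grid-free linear hypergraphs via Cayley-Bacharach, arXiv:2602.14716, 2026.

\bibitem{ST}
C.~Shangguan and I.~Tamo, Sparse hypergraphs with applications to coding theory, {\em SIAM J. Discrete Math.} 34 (2020), 1493--1504.

\bibitem{Solymosi}
J.~Solymosi, On the Tur\'an number of the $G_{3\times 3}$ in linear hypergraphs, arXiv:2504.16973, 2025.

\end{thebibliography}

\end{document}
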